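\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumption}{Assumption A}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Critical mass for a chemotaxis kinetic model: the exact value at constant speed, and global existence without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bournaveas and Calvez showed that spherically symmetric solutions of a planar kinetic model of chemotaxis blow up for large mass and are global for small mass. Their two thresholds differ by a factor of about forty. We close the gap for cells of constant speed: a spherically symmetric solution is global if and only if its mass is at most $16\pi/(\chi_0|V|)$, and every singularity carries exactly this mass. When the velocities fill a ball, we raise the constant for global existence from about $0.806\pi$ to $11\pi$ and lower the constant for blow-up from $32\pi$ to $26\pi$. For the ball we also prove global existence without any symmetry, with the constant $3\pi^2$. The proofs combine virial identities localized to backward cones with a count of the cells that escape from a forming aggregate.
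\end{abstract}

\section{Introduction}

We study the Othmer--Dunbar--Alt model \cite{ODA} in the plane, with the turning kernel $\chi_0(v\cdot\nabla S)_+$ introduced in \cite{BC09}:
\begin{equation}\label{model}
\left\{\begin{array}{l}
\partial_tf+v\cdot\nabla_xf=\chi_0(v\cdot\nabla S)_+\rho-\chi_0\omega|\nabla S|f,\qquad x\in\RR^2,\quad v\in V,\quad t>0,\medskip\\
\displaystyle-\Delta S+\alpha S=\rho=\int_Vf\,dv .
\end{array}\right.
\end{equation}
Here $f$ is the density of cells, $S$ is the chemoattractant, $\chi_0>0$, $\alpha\ge0$ and $\omega=\int_V(v_1)_+\,dv$. The second equation means $\nabla S=\nabla B_\alpha*\rho$, where $B_\alpha$ is the Bessel kernel and $B_0=-\frac1{2\pi}\log|x|$. As in \cite{BC09}, the velocity set $V$ is either the ball $\cB(0,R)$, with $|V|=\pi R^2$, or the circle $\Sph(0,R)$, with $|V|=2\pi R$.

For $\alpha=0$ and spherically symmetric data with finite second moment, Bournaveas and Calvez \cite{BC09} proved blow-up when the mass $M$ satisfies $\chi_0|V|M>32\pi$ (ball) or $\chi_0|V|M>16\pi$ (circle). For the ball they proved global existence when $\chi_0|V|M$ is below about $0.806\pi$, under spherical symmetry and a pointwise decay condition. We ask where the transition takes place, and whether symmetry is needed for existence.

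\subsection{Statement of the main results}

\begin{assumption}[Initial datum]
The function $f_0\ge0$ lies in $L^1\cap L^\infty(\RR^2\times V)$ and has mass $M=\iint f_0>0$.
\end{assumption}

There is then a unique solution in $L^1\cap L^\infty$ on a maximal interval $[0,T^*)$. We call $f_0$ \emph{spherically symmetric} if $f_0(\Theta x,\Theta v)=f_0(x,v)$ for all rotations $\Theta$.

\begin{definition}[Blow-up and boundedness]
The solution \emph{blows up} if $T^*<\infty$, and is \emph{global} otherwise. It is \emph{bounded} if $\sup_{t<T^*}\|f(t)\|_\infty<\infty$.
\end{definition}

\begin{theorem}[Exact critical mass under spherical symmetry, $V=\Sph(0,R)$]\label{th:circle}
Let $f_0$ satisfy Assumption A and be spherically symmetric. Put
\[M_c=\frac{16\pi}{\chi_0|V|}.\]
If $M\le M_c$, the solution is global for every $\alpha\ge0$, and it is bounded if $M<M_c$. If $M>M_c$ and $\alpha=0$, it blows up.
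\end{theorem}

\begin{theorem}[Thresholds under spherical symmetry, $V=\cB(0,R)$]\label{th:ball}
Let $f_0$ satisfy Assumption A and be spherically symmetric. If $M\le 11\pi/(\chi_0|V|)$, the solution is global and bounded for every $\alpha\ge0$. If $M\ge26\pi/(\chi_0|V|)$ and $\alpha=0$, it blows up.
\end{theorem}

\begin{corollary}[Blow-up with chemical degradation]\label{cor:alpha}
Both blow-up statements remain true for $\alpha>0$ if $\sqrt\alpha\int|x|\rho_0\,dx\le c$, where $c=c(\chi_0|V|M)>0$.
\end{corollary}

\begin{theorem}[Mass of the singularity]\label{th:mass}
Let $\alpha\ge0$, and let $f_0$ satisfy Assumption A and be spherically symmetric. If $T^*<\infty$, then $\rho(t)\rightharpoonup M_*\delta_0+\rho_*$ as $t\to T^*$, with $\rho_*\in L^1$ and $M_*<M$. For the circle, $M_*=M_c$. For the ball, $11\pi<\chi_0|V|M_*<26\pi$. In both cases
\[\lim_{t\to T^*}\int_{|x|<\eta R(T^*-t)}\rho(t,x)\,dx=M_*\qquad\text{for every }\eta\in(0,1].\]
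\end{theorem}

\begin{theorem}[Global existence without symmetry]\label{th:nosym}
Let $\alpha\ge0$ and let $f_0$ satisfy Assumption A. If $V=\cB(0,R)$ and
\[M<\frac{3\pi^2}{\chi_0|V|},\]
the solution is global and bounded. For $V=\Sph(0,R)$ the same holds with a positive absolute constant in place of $3\pi^2$.
\end{theorem}

We add some comments on the scope of these results.
\begin{enumerate}[(i)]
\item For data with finite second moment, the blow-up half of Theorem \ref{th:circle} is due to \cite{BC09}. Their constant is thus optimal for the circle. By Theorem \ref{th:ball} it is not optimal for the ball.
\item None of the four theorems needs a moment or decay condition.
\item Since $3\pi^2\approx9.42\pi$, Theorem \ref{th:nosym} allows more than eleven times the mass previously allowed with symmetry.
\item Theorem \ref{th:mass} gives $(T^*-t)^2\|\rho(t)\|_\infty\to\infty$. Symmetric blow-up is therefore always faster than self-similar.
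\item Two questions remain open. For the ball, we do not prove that a single threshold separates the two behaviours, and we do not expect $11\pi$ or $26\pi$ to be optimal. Without symmetry, we prove no blow-up result.
\end{enumerate}

The paper is arranged as follows. Section \ref{sec:prelim} shows that a solution stays bounded unless mass concentrates. Section \ref{sec:BU} contains the virial identities and the blow-up results. Section \ref{sec:rad} completes the proofs of Theorems \ref{th:circle}, \ref{th:ball} and \ref{th:mass}, and Section \ref{sec:nosym} proves Theorem \ref{th:nosym}. Two integrals are evaluated in the Appendix.

\subsection{Earlier work and sources of the method}

\paragraph{Existence theory.} Global existence for weaker or delocalized turning kernels was obtained in \cite{CMPS,BCGP,BC08}, in the last two papers through the dispersion and Strichartz estimates of \cite{CP}. It is explained in \cite{BC09} that both tools just fail for \eqref{model}, and existence is proved there by comparison with a singular supersolution. Carrillo and Yan \cite{CY} studied the gap between the thresholds numerically, for the model with an added relaxation term. We know of no rigorous improvement of the thresholds of \cite{BC09}.

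\paragraph{Borrowed ideas.} Our functional for the circle is a localized form of the once-integrated virial identity of \cite{BC09}. In particular, the observation that the loss term contributes a time derivative is theirs. The use of the flux through a backward cone to exclude self-similar concentration comes from the theory of wave maps \cite{STZ}. Bounds for a density on a cone in terms of a flux appear in \cite{GS}. Section \ref{sec:nosym} uses a variational inequality of Bourgain \cite{Bou}, which is stated there.

\subsection{Comparison with the Keller--Segel system}

For the parabolic-elliptic Keller--Segel system the critical mass is $8\pi/\chi_0$, and existence below it follows from a free energy \cite{BDP}. Singularities are Dirac masses, which can be analysed by symmetrizing the interaction term locally \cite{SS}. We use the same symmetrization in Lemma \ref{lem:launch}.

No free energy is known for \eqref{model}. We use instead the finite speed of propagation and the randomness of tumbles. A cell that tumbles has some chance of leaving an aggregate for good, and only a finite mass can do so.

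\section{Preliminaries: a criterion for boundedness}\label{sec:prelim}

Rescale time and velocity so that $R=1$, and multiply $f$ by a suitable constant. Then \eqref{model} becomes
\begin{equation}\label{eq}
\partial_tf+v\cdot\nabla_xf=Q_E(f):=\omega^{-1}(v\cdot E)_+\rho-|E|f,\qquad E=2\pi\nabla B_\alpha*\rho,
\end{equation}
with $\omega=2/3$ for the ball and $\omega=2$ for the circle. The mass becomes
\begin{equation}\label{A}
A=\frac{\chi_0|V|M}{3\pi^2}\quad\text{(ball)},\qquad A=\frac{\chi_0|V|M}{2\pi^2}\quad\text{(circle)}.
\end{equation}
We work with \eqref{eq} from now on. Put $E_0=-\frac{x}{|x|^2}*\rho$. The standard bounds $|\nabla B_\alpha|\le|\nabla B_0|$ and $|\nabla B_\alpha-\nabla B_0|\le C\sqrt\alpha$ (for the latter see \cite[Section 3.2]{BC09}) give
\begin{equation}\label{field}
|E|\le|x|^{-1}*\rho\le C\sqrt{A\|\rho\|_\infty},\qquad|E-E_0|\le C\sqrt\alpha A.
\end{equation}

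The right-hand side of \eqref{eq} is locally Lipschitz on $L^1\cap L^\infty$. The contraction argument of \cite[Section 2]{BC09} therefore gives a unique maximal solution, continuous with values in $L^1$. It preserves sign, mass and spherical symmetry, and it is global if it is bounded. If $T^*<\infty$, Gronwall's lemma shows that $\|E\|_\infty$ is unbounded. So is $\|\rho\|_p$ for each $p>2$, and this is blow-up in the sense of \cite{BC09}.

Write $\rho_t(D)=\int_D\rho(t,x)\,dx$ and $j=\int vf\,dv$. From $\partial_t\rho+\nabla\cdot j=0$ and $|j|\le\rho$ we get, for discs and half-planes $D$ and all $t,t'<T^*$,
\begin{equation}\label{speed}
\rho_t(D)\le\rho_{t'}\big(D+\cB(0,|t-t'|)\big).
\end{equation}

\begin{lemma}[A scale-invariant estimate]\label{lem:sup}
Let $T<T^*$, $F=\sup_{t\le T}\|f(t)\|_\infty$ and $\Lambda=\sup_{t\le T}\|E(t)\|_\infty$. With an absolute constant $C$,
\[F\le C\|f_0\|_\infty+C\Lambda^{1/2}(AF)^{3/4}.\]
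\end{lemma}

\begin{proof}
Along characteristics $\dot f\le|E|(\rho/\omega-f)$, so $F\le\max(\|f_0\|_\infty,\sup\rho/\omega)$. By Duhamel's formula,
\[\rho(t,x)\le C\|f_0\|_\infty+CW,\qquad W=\int_0^t\!\!\int_V(|E|\rho)(t-s,x-sv)\,dv\,ds.\]
It suffices to bound $W$ for almost every $(t,x)$. For the ball,
\[W\le C\Lambda\int_0^\infty\min(F,As^{-2})\,ds\le C\Lambda\sqrt{AF},\]
and we conclude because $\Lambda\le C\sqrt{AF}$.

For the circle, write $\tilde g(y)=g(t-|y-x|,y)$ for $y\in\cB(x,t)$, and $n=(y-x)/|y-x|$. Then $W=\int|\tilde E|\tilde\rho\,|y-x|^{-1}dy$. Testing the continuity equation, in the variables $(t',y)$, with nonincreasing functions of $t'+|y-x|$ gives
\[\int_{\cB(x,t)}\int_V(1+v\cdot n)\tilde f\,dv\,dy\le A\qquad\text{for almost every }t.\]
At least half of $\tilde\rho$ comes from velocities at an angle at least $\tilde\rho/(4F)$ from $-n$. The inner integral is thus at least $c\tilde\rho^3/F^2$, and $\|\tilde\rho\|_3\le C(AF^2)^{1/3}$.

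Next let $l=\sqrt{A/F}$. Split $|z|^{-1}*\rho$ at $|z|=l$ and apply H\"older's inequality for the measure $\rho$ to both parts. In the near part write $|z|^{-1}=(|z|^{-3/4})^{2/3}(|z|^{-3/2})^{1/3}$. This gives
\[|E|^{3/2}\le CA^{1/2}\,k*\rho,\qquad k(z)=\min\big((l|z|)^{-3/4},|z|^{-3/2}\big).\]
The integral of $k$ over any circle is at most $Cl^{-1/2}$. Hence
\[\int\frac{|\tilde E|^{3/2}}{|y-x|^{3/2}}\,dy\le C\int_0^\infty\min\big(s\Lambda^{3/2},A^{5/4}F^{1/4}\big)\frac{ds}{s^{3/2}}\le C\Lambda^{3/4}A^{5/8}F^{1/8}.\]
H\"older's inequality now yields $W\le C\Lambda^{1/2}(AF)^{3/4}$.
\end{proof}

\begin{proposition}[No concentration implies boundedness]\label{prop:eps}
\begin{enumerate}[(i)]
\item If $A$ is below an absolute constant, the solution is global and bounded.
\item For every $A$ there is $\eps_0>0$ with the following property. If, for some $t_0<T^*$ and $\delta>0$, we have $\rho_t(\cB(x,\delta))\le\eps_0$ for all $x$ and all $t\in[t_0,T^*)$, then the solution is global and bounded. Under spherical symmetry it suffices to check $x=0$.
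\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{lem:sup} and \eqref{field} give $F\le C\|f_0\|_\infty+CAF$, which proves (i). In (ii) we have $\Lambda\le C\sqrt{\eps_0F}+C'$ with $C'$ independent of $T$. Under symmetry this follows from $|E_0(t,x)|=\rho_t(\cB(0,|x|))/|x|$. Thus
\[F\le C\eps_0^{1/4}A^{3/4}F+C''(1+F^{3/4}),\]
which bounds $F$ independently of $T$ when $\eps_0A^3$ is small.
\end{proof}

Part (i) is the assertion of Theorem \ref{th:nosym} for the circle.

\section{Blow-up for large mass}\label{sec:BU}

In this section and the next, $f$ is spherically symmetric. Put
\[r=|x|,\qquad u=\frac{v\cdot x}{r},\qquad m(t,r)=\rho_t(\cB(0,r)).\]
The function $m$ is locally Lipschitz, and
\begin{equation}\label{m}
E_0=-\frac{m\,x}{r^2},\qquad\partial_rm=2\pi r\rho,\qquad\partial_tm=-2\pi r\int_Vuf\,dv.
\end{equation}
Given $T>0$, we consider the backward cone $\{r<T-t\}$ and the mass $\mu(t)=m(t,T-t)$ inside it. By \eqref{speed}, $\mu$ is nonincreasing.

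\subsection{Virial identities in a cone}

Let $\psi=p(|v|)+q(|v|)u$ with $p,q$ bounded, and let $h$ be a Lipschitz function. Define the number $\bar\psi=\omega^{-1}\int_V(-u)_+\psi\,dv$ and
\[J(t)=\iint_{r<T-t}r\big(\psi+h(m)\big)f\,dv\,dx,\qquad
\cL=v\cdot\nabla_x(r\psi)+m(\bar\psi-\psi)+h(m)u.\]

\begin{lemma}[Localized virial identity]\label{lem:virial}
Let $0\le t_1<t_2<\min(T,T^*)$ and $L=T-t_1$. With $C=C(A,\psi,h)$,
\[\Big|J(t_2)-J(t_1)-\int_{t_1}^{t_2}\!\!\iint_{r<T-t}\cL f\,dv\,dx\,dt\Big|\le CL\big(\mu(t_1)-\mu(t_2)+\sqrt\alpha L\big).\]
\end{lemma}

\begin{proof}
Test \eqref{eq} with $r(\psi+h(m))\zeta(r+t)$, where $\zeta$ is a smooth nonincreasing approximation of $\mathbf 1_{(-\infty,T)}$. This test function is Lipschitz in $(t,x)$.

The derivatives of $h(m)$ contribute nothing, since $\int_V(\partial_tm+u\partial_rm)f\,dv=0$ by \eqref{m}. The derivatives of $\zeta$ contribute at most $CL\iiint|\zeta'|(1+u)f$. This last integral equals the decrease of $\int\zeta\rho\,dx$, so it tends to $\mu(t_1)-\mu(t_2)$. Replacing $Q_E$ by $Q_{E_0}$ costs at most $C\sqrt\alpha L^2$, by \eqref{field}. Finally,
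\[\int_Vr(\psi+h(m))Q_{E_0}(f)\,dv=\int_Vm(\bar\psi-\psi)f\,dv.\qedhere\]
\end{proof}

Set
\[A_-=A_+=\frac8\pi\quad\text{(circle)},\qquad A_-=\frac{32}{27},\quad A_+=2.757\quad\text{(ball)}.\]
By \eqref{A}, the value $8/\pi$ corresponds to $M_c$. For the ball, $A_->11/(3\pi)=1.167\ldots$ and $A_+<26/(3\pi)=2.758\ldots$

\begin{lemma}[Choice of weights]\label{lem:weights}
There are pairs $(\psi_\pm,h_\pm)$ and continuous functions $\Phi_\pm$ such that the corresponding $\cL_\pm$ and $J_\pm$ satisfy:
\begin{enumerate}[(i)]
\item $\iint_{r<T-t}\cL_-f\ge\Phi_-(\mu(t))$, and $\Phi_->0$ on $(0,A_-)$;
\item $\iint_{r<T-t}\cL_+f\le\Phi_+(\mu(t))$, and $\Phi_+<0$ on $(A_+,\infty)$;
\item $J_+(t)\ge0$ whenever $\mu(t)\ge A_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{m}, $\int_{r<T-t}g(m)\rho\,dx=\int_0^\mu g$ for continuous $g$. If $h$ is nondecreasing, Chebyshev's integral inequality for the nondecreasing functions $r$ and $h(m(t,r))$ gives
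\begin{equation}\label{cheb}
J\ge\Big(\min\psi+\frac1\mu\int_0^\mu h\Big)\int_{r<T-t}r\rho\,dx.
\end{equation}

\emph{The circle.} Take $\psi_\pm=u$ and $h_\pm(m)=m$. Then $\bar\psi=-\pi/4$ and $\cL=1-\pi m/4$. So (i) and (ii) hold with $\Phi_\pm(a)=a-\pi a^2/8$. The bracket in \eqref{cheb} is $\mu/2-1$, which is positive for $\mu\ge8/\pi$.

\emph{The ball.} For $b>1$ let
\[\psi_b=\frac{bu+|v|^2}{b^2-|v|^2}=\frac{b(b+u)}{b^2-|v|^2}-1.\]
Direct computation, and monotonicity of the second expression in $|v|$, give
\begin{equation}\label{psi}
v\cdot\nabla_x(r\psi_b)=b\psi_b-u=\frac{|v|^2(b+u)}{b^2-|v|^2}\ge0,\qquad\psi_b-\frac{bu}{b^2-1}\le\frac1{b^2-1}.
\end{equation}
Consider $h_1(m)=m/b$ and $h_2(m)=(bm-1)/(b^2-1)$. They agree at $m=b$, and $h_2$ is the steeper. We have
\[\cL=m\bar\psi_b+(b-m)\Big(\psi_b-\frac ub\Big)\ \text{ where }h=h_1,\qquad
\cL=m\bar\psi_b+(b-m)\Big(\psi_b-\frac{bu}{b^2-1}\Big)\ \text{ where }h=h_2.\]

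For (i) take $b=16/15$, $\psi_-=\psi_b$ and $h_-=\max(h_1,h_2)$. By \eqref{psi}, $\cL_-\ge m\bar\psi_b-(m-b)_+/(b^2-1)$, so we may take
\[2\Phi_-(a)=\bar\psi_b\,a^2-\frac{(a-b)_+^2}{b^2-1}.\]
The Appendix gives $\bar\psi_b>0.076$, so $(b^2-1)\bar\psi_b>1/100$. For $0<a\le32/27$ we have $(a-b)_+\le a/10$, and hence $\Phi_-(a)>0$.

For (ii) take $b=9/4$, $\psi_+=\psi_b$ and $h_+=\min(h_1,h_2)$. Now $\cL_+\le m\bar\psi_b+(b-m)_+/(b^2-1)$, and the Appendix gives $\bar\psi_b<-0.164$. We may take
\[2\Phi_+(a)=\frac{81}{65}-0.164\,a^2,\]
which is negative for $a\ge2.757$.

For (iii), note that $\psi_+\ge u/b\ge-4/9$. The function $h_+$ is increasing and concave. For $\mu\ge2.7$ its mean on $[0,\mu]$ is therefore at least $\frac12(h_+(0)+h_+(\mu))\ge\frac12(\frac65-\frac{16}{65})>\frac49$. Apply \eqref{cheb}.
\end{proof}

\subsection{The blow-up criterion}

\begin{proof}[Proof of blow-up in Theorems \ref{th:circle} and \ref{th:ball}, and of Corollary \ref{cor:alpha}]
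Let $A>A_+$. For $L>0$ put
\[\sigma=\int\min(1,|x|/L)\rho_0\,dx+\sqrt\alpha L.\]
We claim that $T^*\le L/4$ if $\sigma\le\sigma_0(A)$. Suppose that $T^*>L/4$, and use the cone with $T=L$. For $t\le L/4$, \eqref{speed} gives $\mu(t)\ge m(0,L/2)\ge A-2\sigma$. Also $J_+(0)\le CL\sigma$. For small $\sigma$, Lemmas \ref{lem:virial} and \ref{lem:weights} give
\[0\le J_+(L/4)\le CL\sigma+\frac L4\max_{[A-2\sigma,A]}\Phi_+<0,\]
a contradiction.

If $\alpha=0$, then $\sigma\to0$ as $L\to\infty$ by dominated convergence. If $\alpha>0$ and $\sqrt\alpha\int|x|\rho_0\le\sigma_0^2/4$, take $L=\sigma_0/(2\sqrt\alpha)$.
\end{proof}

\section{Global existence under spherical symmetry}\label{sec:rad}

The virial identity can also exclude blow-up, provided that $J$ is small compared with the height of the cone. This smallness comes from the following estimate.

\begin{lemma}[Escape from the cone]\label{lem:escape}
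Let $0\le t_1<t_2<\min(T,T^*)$, $L=T-t_1$ and $0<\eta<1/2$. If $T-t_2\le\eta L/2$, then
\[\int_{t_1}^{t_1+L/2}\!\!\int_{\eta L<r<T-t}|E|\rho\,dx\,dt\le2e^{2A/\eta+C\sqrt\alpha AL}\big(\mu(t_1)-\mu(t_2)\big).\]
\end{lemma}

\begin{proof}
Let $\mathbf 1$ be the indicator function of the cone, and let $g$ solve
\[\partial_tg+v\cdot\nabla_xg+\mathbf 1|E|g=\mathbf 1\,\omega^{-1}(v\cdot E)_+\rho,\qquad g(t_1)=\mathbf 1f(t_1).\]
Backward characteristics starting in the cone stay in it, so $g=f$ there. It follows that the mass of $g$ is constant. At time $t_2$ its mass outside the cone is thus $\mu(t_1)-\mu(t_2)$.

In Duhamel's formula for $g$, keep only the sources $(t,x,v)$ with $t\le t_1+L/2$, $\eta L<r<T-t$ and $|\sin\angle(x,v)|\ge1/2$. Since $E$ is parallel to $x$, the source integrates to $|E|\rho/2$ over these velocities. Each line $x+\RR v$ stays at distance at least $\eta L/2$ from the origin. The characteristic is therefore outside the cone at time $t_2$. Along it, $|E|\le2A/(\eta L)+C\sqrt\alpha A$, and the elapsed time is at most $L$. This proves the estimate.
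\end{proof}

\begin{proposition}[Cones with almost constant mass]\label{prop:plateau}
Let $0\le t_n<t_n'<\min(T_n,T^*)$, with $L_n=T_n-t_n\to0$ and $T_n-t_n'=o(L_n)$. Put $\mu_n(t)=m(t,T_n-t)$. Suppose that $\mu_n(t_n)$ and $\mu_n(t_n')$ have the same limit $a>0$. Then
\[m(t_n,\eta L_n)\to a\quad\text{for every }\eta\in(0,1],\qquad\text{and}\qquad A_-\le a\le A_+.\]
\end{proposition}

\begin{proof}
By monotonicity, $\mu_n\to a$ uniformly on $[t_n,t_n']$. In the cone, $|E|\ge m/L_n-C$. For fixed $\eta<1/2$, Lemma \ref{lem:escape} therefore gives
\[\frac1{L_n}\int_{t_n}^{t_n+L_n/2}\big(\mu_n(t)^2-m(t,\eta L_n)^2\big)\,dt\to0.\]
The integrand is nonnegative. For $t\le t_n+\eta L_n$ we have $m(t,\eta L_n)\le m(t_n,2\eta L_n)\le\mu_n(t_n)$. Hence $m(t_n,2\eta L_n)\to a$, which is the first claim.

It follows that $\int_{r<L_n}r\rho(t_n)\,dx=o(L_n)$, so $J_\pm(t_n)=o(L_n)$. Also $|J_\pm(t_n')|\le C(T_n-t_n')=o(L_n)$. Apply Lemma \ref{lem:virial} on $[t_n,t_n']$, divide by $L_n$, and use Lemma \ref{lem:weights}. We obtain $\Phi_-(a)\le0\le\Phi_+(a)$, so $A_-\le a\le A_+$.
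\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mass}]
Use the cone with $T=T^*$, and let $a=\lim_{t\to T^*}\mu(t)$. For $t\ge t_0$ we have $m(t,\delta)\le m(t_0,T^*-t_0+\delta)$, and $m(t_0,\cdot)$ is continuous. Hence
\begin{equation}\label{atom}
\lim_{\delta\to0}\limsup_{t\to T^*}m(t,\delta)=a.
\end{equation}
Proposition \ref{prop:eps} shows that $a>0$. Apply Proposition \ref{prop:plateau} to any sequence $t_n\to T^*$, with $T_n=T^*$ and $t_n'=T^*-L_n^2$. It gives $A_-\le a\le A_+$ and $m(t,\eta(T^*-t))\to a$.

If $a=A$, then $\mu\equiv A$ and $\rho$ vanishes outside the cone. Lemma \ref{lem:escape}, with $t_1$ and $\eta$ arbitrary and $t_2$ close to $T^*$, gives $|E|\rho=0$ almost everywhere inside it. Then $f$ solves the free transport equation and is bounded, a contradiction. So $a<A$.

Finally, $E$ is bounded on $\{r\ge\delta\}$, uniformly in time. The time derivative of $f(t,y-(T^*-t)v,v)$ is therefore bounded in $L^1(\{|y|>2\delta\}\times V)$ for $t>T^*-\delta$. So $\rho(t)$ converges away from the origin to some $\rho_*\in L^1$. By \eqref{atom} and the bound $\mu\ge a$, the limit has an atom of mass $a$ at the origin.
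\end{proof}

\begin{proof}[Proof of existence in Theorems \ref{th:circle} and \ref{th:ball}]
We have just seen that blow-up requires $A>a\ge A_-$. So the solution is global if $A\le A_-$.

Let $A<A_-$ and suppose that it is unbounded. By Proposition \ref{prop:eps} there are times $s_n\ge1$ with $m(s_n,n^{-n-1})>\eps_0$. Put $T_n=s_n+n^{-n-1}$. The numbers $\mu_n(T_n-n^{-k})$, $1\le k\le n+1$, are monotone in $k$ and lie in $[\eps_0,A]$. Two consecutive ones differ by at most $A/n$; call the corresponding times $t_n<t_n'$. Along a subsequence, Proposition \ref{prop:plateau} applies with some $a\in[\eps_0,A]$. It gives $A\ge A_-$, a contradiction.
\end{proof}

\section{Global existence without symmetry}\label{sec:nosym}

Here $V$ is the unit ball and $A<1$, which is the hypothesis of Theorem \ref{th:nosym}. The meaning of this threshold is the following. A cell leaving a point mass $A$ at unit relative speed tumbles at rate $A/s$ after time $s$, so the mean duration of its run is infinite. We shall show that a long-lived aggregate would therefore emit more mass than exists.

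Define the rate of tumbles which are followed by a run of duration at least $\tau$:
\[G(t,\tau)=\frac1\omega\iint\big[(v\cdot E)_+\rho\big](t,x)\exp\Big(-\int_0^\tau|E|(t+s,x+sv)\,ds\Big)dv\,dx.\]
It is nonincreasing in $\tau$. Integrating Duhamel's formula for $f(t_1)$, with the loss term treated as damping, gives
\begin{equation}\label{last}
\int_0^{t_1}G(t,t_1-t)\,dt\le A\qquad(t_1<T^*).
\end{equation}

Fix $0<\eta\le1/100$ with $A<1-7\eta$, and put $\Gamma=4/\eta$. For $n\in\{\pm e_1,\pm e_2\}$ let $D_n=\cB((1-\eta)n,\eta)\subset V$ and
\[\lambda_n(t,x,s)=\frac1{|D_n|}\int_{D_n}|E|(t+s,x+sv)\,dv.\]
The mean of $|x+sv-y|^{-1}$ over $v\in D_n$ is at most $2/(\eta s)$, and at most $2/|x-y|$ if $|x-y|\ge2s$. It is thus at most $\Gamma/\max(s,|x-y|)$. With \eqref{field} and \eqref{speed} this yields
\begin{equation}\label{lambda}
\lambda_n(t,x,s)\le\Gamma\int_s^\infty\rho_t(\cB(x,2\sigma))\frac{d\sigma}{\sigma^2}\le\frac\Gamma s.
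\end{equation}

Let $\eps=\min(\eps_0,A/2,1/(2\Gamma))$, and let $\ell(t)$ be the least radius of a disc of $\rho_t$-mass $\eps$. Every disc of radius $\ell(t)$ has mass at most $\eps$. The function $\ell$ is positive and, by \eqref{speed}, $1$-Lipschitz. By Proposition \ref{prop:eps} it suffices to prove that $\inf\ell>0$. The constants below depend only on $A$ and $\alpha$.

\subsection{An aggregate emits cells in two opposite directions}

\begin{lemma}\label{lem:launch}
There are $c_0,\ell_0>0$ with the following property. If $\ell=\ell(t)\le\ell_0$, there exist $x_0\in\RR^2$ and $i\in\{1,2\}$ such that, for both $n=\pm e_i$ and all $0<\tau<T^*-t$,
\[G(t,\tau)\ge\frac{c_0}\ell\inf_{|x-x_0|\le\ell/c_0}\exp\Big(-\int_{\min(\ell,\tau)}^\tau\lambda_n(t,x,s)\,ds\Big)\ge\frac{c_0}\ell\min(1,\ell/\tau)^\Gamma.\]
\end{lemma}

\begin{proof}
Let $\beta\in(0,1/4]$ be a small absolute constant. Since $\rho(t)\in L^1\cap L^\infty$, the ratio $\rho_t(\cB(x,\sigma))/\sigma^\beta$ attains its maximum at some disc $\cB_0=\cB(x_0,r_0)$, of mass $m_0$. Thus
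\begin{equation}\label{max}
\rho_t(\cB(x,\sigma))\le m_0(\sigma/r_0)^\beta\quad\text{for all }x,\sigma,\qquad m_0\ge\eps(r_0/\ell)^\beta.
\end{equation}
In particular $r_0\le C\ell$ and $m_0/r_0\ge c/\ell$.

Let $0\le\zeta\le1$ be $r_0^{-1}$-Lipschitz, equal to $1$ on $\cB_0$ and to $0$ outside $\cB(x_0,2r_0)$. Let $\xi$ be one of the three fields $\zeta e_1$, $\zeta e_2$, $(x-x_0)\zeta/r_0$. By symmetrization,
\[\int\xi\cdot E_0\,\rho\,dx=-\frac12\iint\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}\rho(x)\rho(y)\,dx\,dy.\]
The pairs in $\cB_0\times\cB_0$ contribute $0$, $0$ and $-m_0^2/(2r_0)$ respectively. The kernel is bounded by an absolute constant times $r_0w(x)w(y)$, where $w(x)=1/\max(r_0,|x-x_0|)$. By \eqref{max},
\[\int_{\RR^2\setminus\cB_0}w\rho\,dx=\int_{r_0}^\infty\frac{\rho_t(\cB(x_0,\sigma))-m_0}{\sigma^2}\,d\sigma\le\frac\beta{1-\beta}\,\frac{m_0}{r_0}.\]
So the other pairs contribute at most an absolute constant times $\beta m_0^2/r_0$. Replacing $E_0$ by $E$ costs at most $C\sqrt\alpha\,m_0\le C\ell\,m_0^2/r_0$. Choose $\beta$, and then $\ell_0$, so that the two errors total at most $m_0^2/(100r_0)$.

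Put $Z=\int\zeta|E|\rho$. Since $|\xi|\le2\zeta$, the third field gives $Z\ge m_0^2/(5r_0)$. The first two then give $|\int\zeta(e_i\cdot E)\rho|\le Z/20$ for $i=1,2$. Choose $i$ with $\int\zeta|e_i\cdot E|\rho\ge Z/2$. For either $n=\pm e_i$, the function $q=\zeta\rho\,(n\cdot E-2\eta|E|)_+$ satisfies
\begin{equation}\label{q}
\int q\,dx\ge\frac12\Big(\frac Z2-\frac Z{20}\Big)-2\eta Z\ge\frac Z5\ge\frac c\ell\Big(\frac{r_0}\ell\Big)^{2\beta-1}.
\end{equation}
For $v\in D_n$ we have $|v-n|\le2\eta$, so $(v\cdot E)_+\rho\ge q$. Jensen's inequality on $D_n$ gives
\[G(t,\tau)\ge c\int q(x)\exp\Big(-\int_0^\tau\lambda_n(t,x,s)\,ds\Big)dx.\]

It remains to control the beginning of the run. By \eqref{lambda},
\[\int_0^{\min(\ell,\tau)}\lambda_n\,ds\le\Gamma\int_0^\infty\rho_t(\cB(x,2\sigma))\frac{\min(\sigma,\ell)}{\sigma^2}\,d\sigma\le C+\frac12\log_+\frac\ell{r_0}.\]
Here we bounded the mass by \eqref{max} for $\sigma\le r_0$, by $\eps\le1/(2\Gamma)$ for $r_0\le\sigma\le\ell/2$, and by $1$ for $\sigma\ge\ell/2$. Together with \eqref{q} this leaves the factor $c\ell^{-1}(r_0/\ell)^{2\beta-1/2}$. It is at least $c'/\ell$, because $\beta\le1/4$ and $r_0\le C\ell$. This proves the first inequality, and the second follows from \eqref{lambda}.
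\end{proof}

\subsection{An aggregate cannot persist}

The exponent $\Gamma$ is large because the aggregate might follow the cells that it emits. To exclude this we show that, over a long range of scales, it moves with a nearly constant velocity.

For a Lipschitz function $X:\RR\to\RR$ with $X'\in L^2$, put $d(t,s)=(X(t+s)-X(t))/s$ and
\[\mathcal VX(t)=\sup_{0<s_0<\dots<s_p}\Big(\sum_{k<p}|d(t,s_{k+1})-d(t,s_k)|^3\Big)^{1/3},\qquad
\mathcal SX(t)=\Big(\sum_{s\in2^{\mathbb Z}}\frac{|X(t+s)+X(t-s)-2X(t)|^2}{s^2}\Big)^{1/2}.\]
Then
\begin{equation}\label{var}
\|\mathcal VX\|_2+\|\mathcal SX\|_2\le C\|X'\|_2.
\end{equation}
The bound for $\mathcal V$ is Bourgain's theorem \cite[Section 3]{Bou}: for $g\in L^2(\RR)$ and $\varrho>2$, the $\varrho$-variation in $s>0$ of the averages $s^{-1}\int_t^{t+s}g$ has $L^2(dt)$ norm at most $C_\varrho\|g\|_2$. The bound for $\mathcal S$ follows from Plancherel's theorem, since the multiplier acting on $X'$ at scale $s$ is bounded by $\min(s|\xi|,4/(s|\xi|))$.

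\begin{lemma}\label{lem:persist}
There is $\delta\in(0,1)$ such that every closed interval $I\subset[0,T^*)$ of length $3L$, with $L\le\ell_0$, contains a time $t$ with $\ell(t)\ge\delta L$.
\end{lemma}

\begin{proof}
Choose an integer $K\ge2$ with
\[\theta:=\frac A{1-7\eta}+\frac\Gamma K<1.\]
Then choose numbers $1<N_1<N_2<\cdots$ with
\[N_1\ge\frac1{c_0\eta},\qquad N_{j+1}\ge\frac{4N_j}\eta,\qquad c_0N_j^{-\Gamma}N_{j+1}^{1-\theta}\ge10.\]
Suppose that $\ell<\delta L$ on $I$, where $\delta$ is fixed below.

\emph{Step 1: a good range of scales.} For $i=1,2$ and $1\le k<K$ define the quantile
\[X_{i,k}(t)=\min\{z:\rho_t(\{x\cdot e_i\le z\})=kA/K\}\qquad(t\in I),\]
and extend it continuously by constants outside $I$. It is $1$-Lipschitz by \eqref{speed}. By \eqref{var} and Chebyshev's inequality, there are $H=H(K)$ and a subset $I'$ of the middle third of $I$, with $|I'|\ge L/2$, on which all the $\mathcal VX_{i,k}$ and $\mathcal SX_{i,k}$ are at most $H$.

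Fix $t\in I'$, write $\ell=\ell(t)$, and take $x_0$ and $i$ from Lemma \ref{lem:launch}. Put $z=x_0\cdot e_i$, $X_k=X_{i,k}$ and $d_k(s)=(X_k(t+s)-X_k(t))/s$. Let $\Sigma_j=[N_j\ell,N_{j+1}\ell]$. Call $j$ \emph{good} if, for every $k$:
\begin{enumerate}[(a)]
\item $d_k$ oscillates by at most $\eta$ on $\Sigma_j$;
\item $|X_k(t+s)+X_k(t-s)-2X_k(t)|\le\eta s$ for all $s\in\Sigma_j\cap2^{\mathbb Z}$;
\item either $|X_k(t)-z|\le\eta N_j\ell$, in which case we call $k$ \emph{near}, or $|X_k(t)-z|\ge4N_{j+1}\ell$.
\end{enumerate}
For each $k$ these conditions fail for at most $(H/\eta)^3$, $2(H/\eta)^2$ and $2$ values of $j$ respectively. So some $j\le j_0(K,\eta)$ is good. We take $\delta=1/N_{j_0+1}$, which ensures that $\Sigma_j\subset(0,L]$.

\emph{Step 2: a free direction.} Fix $s_*\in\Sigma_j\cap2^{\mathbb Z}$. If $k>k'$ are near, then $Y=X_k-X_{k'}$ is nonnegative and $Y(t)\le2\eta s_*$. By (b) and $Y(t-s_*)\ge0$,
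\[0\le Y(t+s_*)\le2Y(t)+2\eta s_*.\]
Hence $|d_k(s_*)-d_{k'}(s_*)|\le4\eta$. So the numbers $d_k(s_*)$ with $k$ near are either all at most $2\eta$ or all at least $-2\eta$. We treat the first case and take $n=e_i$. The second is symmetric, with $n=-e_i$.

Let $s\in\Sigma_j$. For near $k$, (a) gives $X_k(t+s)\le z+4\eta s$. For the other $k$, $|X_k(t+s)-z|\ge3s$. Thus no quantile lies in $(z+4\eta s,z+3s)$ at time $t+s$, and the strip
\[\{y:\ z+4\eta s<y\cdot e_i<z+3s\}\]
has $\rho_{t+s}$-mass at most $A/K$.

If $|x-x_0|\le\ell/c_0$ and $v\in D_n$, then $|x-x_0|\le\eta s$, so $(x+sv)\cdot e_i-z\in[(1-3\eta)s,(1+\eta)s]$. The point $x+sv$ is therefore at distance at least $(1-7\eta)s$ from the complement of the strip. Estimating separately the fields of the mass outside and inside the strip, we find
\[\lambda_n(t,x,s)\le\frac A{(1-7\eta)s}+\frac\Gamma{Ks}=\frac\theta s\qquad(s\in\Sigma_j).\]

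\emph{Step 3: too much mass is emitted.} Apply Lemma \ref{lem:launch}, using \eqref{lambda} on $[\ell,N_j\ell]$ and Step 2 on $\Sigma_j$. For every $t\in I'$ we obtain
\[\int_0^LG(t,\tau)\,d\tau\ge N_{j+1}\ell\;G(t,N_{j+1}\ell)\ge c_0N_j^{-\Gamma}N_{j+1}^{1-\theta}\ge10.\]
Integrating \eqref{last} over $t_1\in I$ gives $3LA\ge\int_{I'}\int_0^LG\,d\tau\,dt\ge5L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nosym}]
Suppose that $\inf\ell=0$, and put $t_*=\min(1,T^*/2)$. Since $\ell$ is positive and continuous, there are times $t_1\in[t_*,T^*)$ with $\ell(t_1)$ arbitrarily small. Let $L$ be an integer power of $8$ with $\ell(t_1)\le L\le\min(\ell_0,t_*)/7$.

By Lemma \ref{lem:persist}, $\ell\ge\delta L$ somewhere in $[t_1-5L,t_1-2L]$. As $\ell$ is $1$-Lipschitz, we have $\delta L/2\le\ell\le7L$ on a subinterval of $[t_1-6L,t_1-L]$ of length $\delta L$. Lemma \ref{lem:launch} gives
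\[\int_{t_1-6L}^{t_1-L}G(t,t_1-t)\,dt\ge\frac{c_0\delta}7\Big(\frac\delta{12}\Big)^\Gamma.\]
These intervals are disjoint for different $L$, and their number tends to infinity as $\ell(t_1)\to0$. This contradicts \eqref{last}. Hence $\inf\ell>0$, and Proposition \ref{prop:eps} completes the proof.
\end{proof}

\section*{Appendix: the two constants for the ball}

Under the probability measure $\omega^{-1}(-u)_+dv$ on the unit ball, the speed $s=|v|$ has density $3s^2$, and the mean of $u$ at speed $s$ is $-\pi s/4$. Hence $\bar\psi_b=3(I_4-\frac{\pi b}4I_3)$, where
\[I_3=\int_0^1\frac{s^3\,ds}{b^2-s^2}=\frac{b^2}2\log\frac{b^2}{b^2-1}-\frac12,\qquad
I_4=\int_0^1\frac{s^4\,ds}{b^2-s^2}=\frac{b^3}2\log\frac{b+1}{b-1}-b^2-\frac13.\]
With errors below $10^{-6}$, the values are
\[\begin{array}{c|cccr}
b&I_3&I_4&\pi b/4&\bar\psi_b\quad\ \\\hline
16/15&0.701033&0.612683&0.837758&0.076162\\
9/4&0.057032&0.046103&1.767146&-0.164041
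\end{array}\]

\end{document}
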